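\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\title{A short proof that chordal graphs are easily testable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Suppose that at least $\epsilon n^2$ edges must be added or deleted to make
  a given graph on $n$ vertices chordal. We show that, with probability at
  least $1/2$, a random set of $O(\epsilon^{-2}\log(1/\epsilon))$ of its
  vertices contains an induced cycle of length at least four.
  This strengthens a theorem of de Joannis de Verclos, whose bound is
  $O(\epsilon^{-37})$. The proof consists of a union bound and a greedy
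  procedure that repairs an almost perfect elimination ordering.
\end{abstract}

\section*{Introduction}

Call an $n$-vertex graph \emph{$\epsilon$-far} from a class $\mathcal P$ if it
differs from each member of $\mathcal P$ on the same vertex set in at least
$\epsilon n^2$ pairs. A hereditary class $\mathcal P$ is \emph{testable with
query complexity $m=m(\epsilon)$} if, in every graph that is $\epsilon$-far
from $\mathcal P$, a uniformly random set of $m$ vertices induces a graph
outside $\mathcal P$ with probability at least $1/2$. (If $m>n$, the sample is
the whole vertex set.) When $m$ can be taken polynomial in $1/\epsilon$, the
class is \emph{easily testable}.

All hereditary classes are testable by a theorem of Alon and
Shapira~\cite{AS}, but this theorem gives no polynomial bound. We consider
\emph{chordal} graphs, that is, graphs with no induced cycle of length at
least four. For this class, Gishboliner and Shapira~\cite{GS} obtained the
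bound $2^{(1/\epsilon)^{O(1)}}$ and conjectured a polynomial one.
De Joannis de Verclos~\cite{J} proved their conjecture with the bound
$O(\epsilon^{-37})$. His proof enumerates the subtree representations of a
first sample, and tests whether each of them extends by means of a set
coloring problem and a tester for bipartite graphs with no induced matching of
size two. Later, Fiat and Ron~\cite{FR} used clique trees to estimate the
distance to chordality, with two-sided error, from polynomially many queries.

We give a short proof of the theorem of de Joannis de Verclos, with a better
exponent.

\begin{thm}\label{thm:main}
  Let $0<\epsilon<1/2$ and let $G$ be $\epsilon$-far from being chordal.
  For every integer $m\geq 201\,\epsilon^{-2}\ln(5/\epsilon)$, a uniformly
  random set of $m$ vertices of $G$ induces a non-chordal graph with
  probability at least $1/2$.
\end{thm}

No graph is $1/2$-far from being chordal, so the restriction on $\epsilon$ is
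harmless. The only result that we use without proof is Dirac's
theorem~\cite{D}: \emph{every non-empty chordal graph has a simplicial
vertex}, that is, a vertex whose neighbors are pairwise adjacent.

The idea is to remove almost simplicial vertices for as long as possible.
If the process gets stuck, Dirac's theorem shows that the sample is unlikely
to be chordal. Otherwise the process orders the vertices, and we use this
order to build a chordal graph close to $G$. The same dichotomy is applied to
bipartite graphs in~\cite[Section~3]{J}, and a related notion of nearly
simplicial vertex is studied in~\cite[Section~2]{J}.

The result closest to our second step is due to Gishboliner and
Tomon~\cite{GT}. They proved a polynomial induced removal lemma for the
ordered graph with vertices $u<v<w$ and edges $uv$ and $uw$, by partitioning
the host graph into almost-cliques and intervals and repairing pairs of parts.
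They also remarked that it was unclear whether their result and that
of~\cite{J} are linked by any implication. Our argument needs no such
partition, and both results follow from Lemma~\ref{lem:repair} below.

\subsubsection*{Structure of the paper}

Section~\ref{sec:simplicial} treats the case where the removal process gets
stuck (Lemma~\ref{lem:sample}). Section~\ref{sec:repair} contains the main
step, which is the repair of an almost perfect elimination ordering
(Lemma~\ref{lem:repair}). The two lemmas are combined in
Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. The appendix, which is
not needed for that proof, derives the removal lemma of~\cite{GT}.

\section{Almost simplicial vertices}
\label{sec:simplicial}

\begin{definition}
  Fix a real number $t>0$ and a vertex $v$ of a graph. A neighbor $y$ of $v$
  is \emph{bad for $v$} if more than $t$ of the other neighbors of $v$ are
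  non-adjacent to $y$. The vertex $v$ is \emph{$t$-simplicial} if at most $t$
  of its neighbors are bad for it.
\end{definition}

\begin{lemma}\label{lem:sample}
  Let $0<\eta\leq 1/100$ and $r=\lceil 2\eta^{-1}\ln(1/\eta)\rceil$.
  Let $G$ be a graph on $n$ vertices with a non-empty induced subgraph $G[U]$
  that has no $\eta n$-simplicial vertex. Then for every integer $m\geq 2r+1$,
  a uniformly random set of $m$ vertices of $G$ induces a non-chordal graph
  with probability at least $1/2$.
\end{lemma}

\begin{proof}
  Draw vertices $x_1,\dots,x_{2r+1}$ of $G$ independently and uniformly, and
  let $X$ be the set of vertices drawn. Adding random vertices to $X$ turns it
  into a uniformly random set of size $\min(m,n)$, so it is enough to show
  that $G[X]$ is non-chordal with probability at least $1/2$.

  A fixed set of more than $\eta n$ vertices is missed by $r$ independent
  draws with probability at most $e^{-\eta r}\leq\eta^2$. This applies to $U$,
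  because each vertex of $G[U]$ has more than $\eta n$ bad neighbors in $G[U]$.

  Now fix $i$, condition on $x_i=v$ for some $v\in U$, and split the other
  draws into two batches of size $r$. Except with probability at most
  $\eta^2$, the first batch contains a vertex $y$ that is bad for $v$ in
  $G[U]$. Given such a $y$, except with probability at most $\eta^2$, the
  second batch contains a neighbor of $v$ in $U\setminus\{y\}$ that is not
  adjacent to $y$. If both events occur, then $v$ is not simplicial in
  $G[X\cap U]$.

  By the union bound, the probability that $G[X\cap U]$ has no vertex at all,
  or has a simplicial vertex, is at most
  \[
    \eta^2+(2r+1)\cdot 2\eta^2\leq 8\eta\ln(1/\eta)+7\eta^2<\tfrac12 .
  \]
  In all other cases, $G[X\cap U]$ is not chordal by Dirac's theorem, and so
  neither is $G[X]$.
\end{proof}

\section{Almost perfect elimination orderings}
\label{sec:repair}

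In this section, graphs have vertex set $[n]=\{1,\dots,n\}$, and $N^+(v)$
denotes the set of neighbors of $v$ in $G$ that are larger than $v$.

\begin{definition}
  A graph on $[n]$ has \emph{defect at most $\tau$} if, for each of its edges
  $uv$ with $u<v$, at most $\tau$ vertices $w>v$ are adjacent to $u$ but not
  to $v$.
\end{definition}

Defect $0$ means that $1,\dots,n$ is a perfect elimination ordering. A graph
with defect $0$ is chordal, since the smallest vertex of an induced cycle of
length at least four would have two non-adjacent larger neighbors.

\begin{lemma}\label{lem:repair}
  Let $\tau>0$ and let $G$ be a graph on $[n]$ with defect at most $\tau$.
  There is a graph $H$ on $[n]$ with defect $0$ such that
  \[
    |E(G)\triangle E(H)|\leq 2\tau n+2n\sqrt{2\tau n}.
  \]
\end{lemma}

The proof is a lazy version of the classical construction of the elimination
tree (see~\cite{L}), in which each vertex in turn becomes the parent of the
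current roots that it sees. Here every change of root may lose $\tau$
neighbors, and we cannot afford to lose them $n$ times. We therefore keep the
old root whenever this is cheap, and show that expensive steps are rare.

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
  Set $a=\sqrt{2\tau n}$. We process the vertices $v=1,\dots,n$ in order.
  The processed vertices are partitioned into \emph{groups}, and each group
  has one of its members as \emph{leader}. At step $v$, call a group
  \emph{visible} if its leader is adjacent to $v$ in $G$, and let $W_v$ be the
  union of the visible groups. The \emph{cost} of a visible group $C$ with
  leader $x$ is
  \begin{equation}\label{eq:cost}
    |W_v\setminus C|+|N^+(v)\setminus N^+(x)|.
  \end{equation}
  Step $v$ is one of the following two operations.
  \begin{description}
  \item[Join.] If some visible group has cost at most $a+\tau$, add $v$ to one
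    such group. Its leader does not change.
  \item[Merge.] Otherwise, make $W_v\cup\{v\}$ a single group with leader $v$.
    This includes the case where no group is visible.
  \end{description}
  All other groups stay as they are. In particular, a group is never split.

  For $j\geq u$, let $\ell_j(u)$ be the leader of the group of $u$ after step
  $j$. For $u<w$, make $uw$ an edge of $H$ if and only if
  \begin{enumerate}[(i)]
  \item $u$ and $w$ are in the same group after step $w$; and
  \item $w$ is adjacent in $G$ to each of
    $\ell_u(u),\ell_{u+1}(u),\dots,\ell_{w-1}(u)$.
  \end{enumerate}

  \begin{claim}\label{claim:chordal}
    The graph $H$ has defect $0$.
  \end{claim}
  \begin{proof}
    Let $u<v<w$ with $uv,uw\in E(H)$. By (i), the vertices $u$ and $v$ are in
    the same group from step $v$ on, so $\ell_j(v)=\ell_j(u)$ for all
    $j\geq v$. Hence conditions (i) and (ii) for $uw$ imply the same conditions
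    for $vw$.
  \end{proof}

  \begin{claim}\label{claim:changes}
    For each $u$, there are at most $2n/a$ steps $v>u$ with
    $\ell_v(u)\neq\ell_{v-1}(u)$.
  \end{claim}
  \begin{proof}
    Let $f(x)$ be the number of vertices $w>x$ that are not adjacent to $x$ in
    $G$. Give a group $C$ with leader $x$ the \emph{potential} $|C|-f(x)$,
    which lies between $-n$ and $n$. A step that does not change the leader of
    the group of $u$ does not decrease the potential of this group.

    Suppose that step $v$ changes this leader. Then step $v$ is a merge, and
    the group $C$ of $u$ is visible and has cost greater than $a+\tau$. Let $x$
    be the leader of $C$. Among the vertices larger than $v$, exactly
    $|N^+(v)\setminus N^+(x)|$ are adjacent to $v$ but not to $x$. At most
    $\tau$ are adjacent to $x$ but not to $v$, because $xv$ is an edge of $G$
    with $x<v$. Therefore
    \[
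      f(x)-f(v)\geq |N^+(v)\setminus N^+(x)|-\tau .
    \]
    The group also gains all of $W_v\setminus C$. By~\eqref{eq:cost}, its
    potential increases by at least the cost of $C$ minus $\tau$, which is more
    than $a$. This can happen at most $2n/a$ times.
  \end{proof}

  It remains to count the pairs $u<w$ on which $G$ and $H$ differ. Write
  $x=\ell_u(u)$, and note that either $x=u$, or $u$ joined a group whose leader
  $x<u$ is adjacent to $u$. Adjacency refers to $G$ in the following four
  cases.
  \begin{enumerate}
  \item\label{case:added} \emph{$uw\in E(H)\setminus E(G)$.}
    By (ii), $w$ is adjacent to $x$. It is not adjacent to $u$, so $x\neq u$.
    The defect bound for the edge $xu$ leaves at most $\tau$ choices of $w$ for
    each $u$.
  \item\label{case:first} \emph{$uw\in E(G)\setminus E(H)$ and $w$ is not
    adjacent to $x$.}
    Again $x\neq u$. So step $u$ is a join, and $w\in N^+(u)\setminus N^+(x)$
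    is counted by the second term of~\eqref{eq:cost} for the group that $u$
    joins.
  \item\label{case:change} \emph{$uw\in E(G)\setminus E(H)$ and $w$ is adjacent
    to $x$, but \textup{(ii)} fails.}
    For some $v$ with $u<v<w$, the vertex $w$ is adjacent to $\ell_{v-1}(u)$
    but not to $\ell_v(u)$. The leader changes at this step, so $\ell_v(u)=v$,
    and $v$ is a larger neighbor of $\ell_{v-1}(u)$. For each $u$, there are at
    most $2n/a$ choices of $v$ by Claim~\ref{claim:changes}, and then at most
    $\tau$ choices of $w$ by the defect bound.
  \item\label{case:group} \emph{$uw\in E(G)\setminus E(H)$ and \textup{(ii)}
    holds, but \textup{(i)} fails.}
    Since $w$ is adjacent to $\ell_{w-1}(u)$, we have $u\in W_w$. As (i) fails,
    $w$ joins a group $C$ that does not contain $u$. So $u\in W_w\setminus C$
    is counted by the first term of~\eqref{eq:cost} for the group that $w$
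    joins.
  \end{enumerate}
  Each join has cost at most $a+\tau$, so Cases~\ref{case:first}
  and~\ref{case:group} together contain at most $(a+\tau)n$ pairs. Adding
  Cases~\ref{case:added} and~\ref{case:change} and using $2\tau n=a^2$, we get
  \[
    |E(G)\triangle E(H)|
    \leq (a+\tau)n+\tau n+\frac{2n}{a}\cdot\tau n
    =2\tau n+2an. \qedhere
  \]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $n$ be the number of vertices of $G$, and set $\eta=\epsilon^2/25$ and
$t=\eta n$. Then $\eta<1/100$, and the integer $r$ of Lemma~\ref{lem:sample}
satisfies
\[
  2r+1\leq 200\,\epsilon^{-2}\ln(5/\epsilon)+3\leq m .
\]
By that lemma, it suffices to find a non-empty induced subgraph of $G$ with no
$t$-simplicial vertex.

Suppose that there is none. Removing $t$-simplicial vertices one at a time, we
can label the vertices $1,\dots,n$ so that each $v$ is $t$-simplicial in
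$G_v=G[\{v,\dots,n\}]$. Obtain $G'$ from $G$ by deleting, for each $v$, the at
most $t$ edges from $v$ to the vertices that are bad for $v$ in $G_v$.

The graph $G'$ has defect at most $2t$. Indeed, fix $uv\in E(G')$ with $u<v$,
and consider the vertices $w>v$ with $uw\in E(G')$ and $vw\notin E(G')$. At most
$t$ of them are non-adjacent to $v$ in $G$, because $v$ is not bad for $u$ in
$G_u$. For the others, $vw$ is one of the at most $t$ edges deleted for $v$.

Lemma~\ref{lem:repair}, applied to $G'$ with $\tau=2t$, now gives a chordal
graph $H$ with
\[
  |E(G)\triangle E(H)|
  \leq tn+4tn+4n\sqrt{tn}
  =\left(\frac{\epsilon^2}{5}+\frac{4\epsilon}{5}\right)n^2
  <\epsilon n^2 .
\]
This is impossible, as $G$ is $\epsilon$-far from being chordal. \qed

\appendix

\section{A removal lemma for ordered graphs}

Call a triple $u<v<w$ of a graph on $[n]$ a \emph{fork} if $uv$ and $uw$ are
edges and $vw$ is not. Lemma~\ref{lem:repair} gives the removal lemma of
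Gishboliner and Tomon~\cite{GT} in the following explicit form.

\begin{cor}
  Let $0<\delta\leq1$. A graph $G$ on $[n]$ with at most $\delta n^3$ forks can
  be turned into a graph with no fork by adding or deleting at most
  $10\,\delta^{1/5}n^2$ edges.
\end{cor}

\begin{proof}
  Set $t=\delta^{2/5}n$. Call an edge $uv$ with $u<v$ \emph{heavy} if there are
  more than $t$ forks of the form $u<v<w$. Call a vertex \emph{heavy} if it is
  the smaller end of more than $t$ heavy edges. There are at most
  $\delta n^3/t^2=\delta^{1/5}n$ heavy vertices. Obtain $G'$ by deleting all
  edges incident with heavy vertices and all remaining heavy edges. This removes
  at most $\delta^{1/5}n^2+tn$ edges.

  Fix $uv\in E(G')$ with $u<v$, and let $w>v$ satisfy $uw\in E(G')$ and
  $vw\notin E(G')$. Neither $v$ nor $w$ is heavy, so either $u<v<w$ is a fork of
  $G$ or $vw$ is a heavy edge. Since the edge $uv$ and the vertex $v$ are not
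  heavy, each alternative holds for at most $t$ vertices $w$. Thus $G'$ has
  defect at most $2t$. By Lemma~\ref{lem:repair}, the graph $G$ differs from a
  graph with no fork in at most
  $\delta^{1/5}n^2+5tn+4n\sqrt{tn}\leq10\,\delta^{1/5}n^2$ pairs.
\end{proof}

\end{document}
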